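\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\begin{document}

\title{The Isodiametric Inequality near the Round Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The isodiametric problem for the projective plane asks how large the area $A$ of a nonnegatively curved metric of diameter $D$ can be. The round metric has $A/D^2=8/\pi$, and the best known upper bound is $5\pi/6$. We settle the local form of this problem, assuming neither smoothness nor curvature pinching. Our results are: 1. the sharp inequality $A\le 8D^2/\pi$ holds, with a remainder term, whenever the systole is close to $2D$; 2. among these metrics, only the round ones give equality; 3. the round metric is a strict local maximum in the Gromov--Hausdorff topology; 4. the global constant is less than $5\pi/6$. Whether the global constant is $8/\pi$ remains open.
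\end{abstract}

\section{Introduction}

The isodiametric ratio of a closed surface of area $A$ and intrinsic diameter $D$ is $A/D^2$. If the curvature is nonnegative, Bishop's inequality bounds this ratio by $\pi$, and one asks for the optimal bound.

For example, the unit sphere has ratio $4/\pi$, and its quotient by the antipodal map has ratio $8/\pi\approx2.546$. The round sphere is not optimal: the doubly covered disk has ratio $\pi/2$, which A.~D.~Alexandrov conjectured to be the maximum for spheres \cite{A}. On the projective plane, the round metric is the natural candidate. The problem was studied there by T.~Shioya \cite{S1,S2}, who obtained the bound $(\sqrt{15}-3)\pi\approx2.743$. M.~Stehl\'{\i}k recently lowered it to $5\pi/6\approx2.618$ (see \cite{St}).

This paper concerns the local question: can the round metric be improved by a small deformation? Without a curvature bound it can, since many tiny bumps add area and hardly change distances. Nonnegative curvature rules this out, but it still allows arbitrarily many conical points, and so the cut loci need not resemble those of the round metric.

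The statements use the following terms.

\begin{definition}[Admissible Plane]
An admissible plane is an Alexandrov space $M$ of curvature $\ge0$ homeomorphic to $\mathbb{RP}^2$. It is round if it is Riemannian of constant curvature. It is polyhedral if it is glued from finitely many Euclidean triangles.
\end{definition}

Examples are the smooth metrics of nonnegative curvature, and the quotients of centrally symmetric convex surfaces.

\begin{definition}[Systole]
The systole $L$ of $M$ is the least length of a noncontractible loop.
\end{definition}

One always has $L\le2D$, and $L=2D$ for a round plane. Here are our results.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that every admissible plane with $L\ge(2-c)D$ satisfies
\[
\pi A+\tfrac1{10}(2D-L)^2\le 8D^2 .
\]
\end{theorem}

\begin{theorem}\label{rigid}
An admissible plane with $L\ge(2-c)D$ and $\pi A=8D^2$ is round.
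\end{theorem}

\begin{theorem}\label{local}
Each round plane has a Gromov--Hausdorff neighborhood in which every admissible plane is either round or has $A/D^2<8/\pi$.
\end{theorem}

\begin{theorem}\label{global}
The supremum of $A/D^2$ over all admissible planes is less than $5\pi/6$.
\end{theorem}

We do not prove the sharp inequality for $L<(2-c)D$. We also do not compute $c$, so the improvement in Theorem \ref{global} is not numerical.

The paper is arranged as follows.

Section 2 describes the bisector of two antipodal points on the double cover, as they move along the lift of a shortest noncontractible loop.

Section 3 expresses the area exactly in terms of these bisectors. The formula contains a gain wherever a distance is less than $D$, and a loss at every corner of a bisector.

Section 4 compares the gain with the loss by means of an explicit one-form.

Sections 5 and 6 deduce the four theorems.

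\subsection*{Previous results}

The bounds in \cite{S2,St} come from the Fiala--Hartman and Bishop--Gromov inequalities, and are not attained by the round metric. We use that method only for Theorem \ref{global}. Pu's inequality \cite{P} is the lower bound $\pi A\ge2L^2$. Cutting along a systolic loop and following the gradients of the distance functions from its points is the technique of S.~Ivanov \cite{I}, who used it for lower bounds. Our area formula is a variant of Santal\'o's formula, and is related to Weinstein's computation of the volume of a manifold whose geodesics are all closed \cite{We}. Sharp inequalities between area and lengths of closed geodesics on pinched spheres were obtained from a Birkhoff annulus in \cite{ABHS}. The cubic terms of our one-form imitate the entropy estimate for shocks in conservation laws \cite{La}.

\section{Preliminaries}

Until the end of Section 5.1, $M$ is polyhedral, $D=1$, and
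\[
L=2\cos a,
\]
where $a\ge 0$ is smaller than a suitable absolute constant. All constants in $O(\cdot)$ are absolute. In particular, they do not depend on the number of conical points.

\subsection{Shortest Paths}

Let $\Sigma$ be the double cover of $M$, with distance $d$ and orientation-reversing deck transformation $p\mapsto p^*$. Then
\begin{equation}\label{basic}
d(p,p^*)\ge L,\qquad \min\{d(p,q),d(p,q^*)\}\le1 .
\end{equation}
We use the following standard facts about convex polyhedral metrics \cite{A}.
\begin{itemize}
\item A shortest path has no conical point in its interior. Two shortest paths from one point, neither containing the other, can meet again only at a common end.
\item Near a pair of distinct nonconical points, $d$ is the minimum of finitely many Euclidean distances, obtained by unfolding $\Sigma$ along the shortest paths between them. Only finitely many unfoldings occur in all, so $d$ is semialgebraic on each pair of faces.
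\item (Hinge comparison.) The ends of two shortest paths from one point are at most as far apart as the ends of two Euclidean segments with the same lengths and angle.
\item A \emph{lune} is a disk bounded by two shortest paths with the same ends. By Gauss--Bonnet, the sum of its two angles is the total angular deficit in its interior (see also Lemma 2.6 of \cite{W}).
\end{itemize}

A shortest noncontractible loop lifts to a unit speed curve $\sigma:\mathbb R/2L\mathbb Z\to\Sigma$ with $\sigma(x+L)=\sigma(x)^*$. By \eqref{basic}, its arcs of length $L$ are shortest paths. Hence $\sigma$ is a simple closed geodesic that misses the conical points. It bounds two disks, which are exchanged by $*$. Let $\Delta$ be the one on its left; it has area $A$. A shortest path from $\sigma(x)$ to an interior point of $\Delta$ meets $\sigma$ only at $\sigma(x)$.

\subsection{Bisectors}

Let $C_x$ be the cut locus of the pair $\{\sigma(x),\sigma(x+L)\}$. It consists of the conical points and the points with at least two shortest paths to this set. It is a finite graph with straight edges, and a deformation retract of the twice punctured sphere. So it has exactly one cycle, the set of points equidistant from $\sigma(x)$ and $\sigma(x+L)$, with some trees attached. It meets $\sigma$ only at the points $\sigma(x\pm L/2)$, which are interior to edges of the cycle.

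\begin{definition}[Bisector and State]
The bisector $\Gamma_x$ is the part of this cycle in $\Delta$, directed from $\sigma(x+L/2)$ to $\sigma(x-L/2)$. A state is a nonconical point $p\in\Gamma_x$ together with shortest paths $P_1$ from $\sigma(x)$ to $p$ and $P_2$ from $\sigma(x+L)$ to $p$.
\end{definition}

For a state, let $r\in[L/2,1]$ be the common length of $P_1$ and $P_2$. Let $\theta_1$ be the angle between $P_1$ and $\sigma'(x)$, and $\theta_2$ the angle between $P_2$ and $-\sigma'(x+L)$. Let $\pi-2\gamma$ be the angle between the two paths at $p$, measured on the side of the arc $\sigma([x,x+L])$. Put
\begin{gather*}
\varphi=\frac{\theta_1+\theta_2}2,\qquad \eta=\frac{\theta_1-\theta_2}2,\qquad \psi=\varphi-\gamma,\qquad \xi=\eta-\gamma,\qquad\zeta=\eta+\gamma,\\
\mu=-\cos\varphi\cos\eta,\qquad g=-\log r,\qquad s=\arccos\frac L{2r}\in[0,a].
\end{gather*}
Thus $g=\frac12(a^2-s^2)+O(a^4)$. At the start of $\Gamma_x$ we have $\theta_1=\theta_2=\psi=0$, and at its end $\theta_1=\theta_2=\psi=\pi$. At both points $\eta=\gamma=s=0$.

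Unfold $\Sigma$ along $P_1\cup P_2$. As $x$ varies, the two sources move along straight lines. The points near $p$ that are equidistant from them are parametrized by $(x,\varphi)$, and all the quantities above extend to this family.

\begin{lemma}\label{flat}
On this family $\psi$ and $r\cos\eta\cos\gamma$ are constant. The angle $\eta$ depends only on $x$, and
\[
\frac{d\eta}{dx}=\omega:=\frac{\sin\psi\cos\eta}{r\cos\gamma}.
\]
\end{lemma}

\begin{proof}
The sources and the equidistant point form an isosceles triangle with base $2r\cos\gamma$ and signed base angles $\gamma$. The base depends only on $x$, and it makes the angles $\psi+\eta$ and $\psi-\eta$ with the two lines. Their sum is constant, since the lines are fixed. The base turns at the rate $(\sin(\psi+\eta)+\sin(\psi-\eta))/(2r\cos\gamma)=\omega$. Its half-length $r\cos\gamma$ grows at the rate $\sin\psi\sin\eta=\omega\,r\cos\gamma\tan\eta$.
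\end{proof}

\begin{remark}
The constant $2r\cos\eta\cos\gamma$ is the translation length of the glide reflection that represents $*$ in the unfolding. Z.~Wang used these glide reflections to study the farthest point map (see Section 5 of \cite{W}).
\end{remark}

For fixed $x$, it follows that along an edge of $\Gamma_x$, with arclength $\ell$,
\begin{equation}\label{edge}
d\theta_1=d\theta_2=d\gamma=d\varphi>0,\qquad dr=r\tan\gamma\,d\varphi,\qquad d\ell=\frac{r\,d\varphi}{\cos\gamma}.
\end{equation}

\subsection{Corners}

By semialgebraicity, outside a finite set of values of $x$, the combinatorial type of $C_x$ and the unfoldings that define it are locally constant, and its vertices move smoothly. We call such $x$ \emph{regular}. For regular $x$, the state jumps at each vertex of $\Gamma_x$. We write $f^-$ and $f^+$ for the values of a quantity before and after a jump, and put $[f]=f^+-f^-$ and $\bar f=\frac12(f^++f^-)$.

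At a nonconical vertex, $P_1$ or $P_2$ jumps across a lune in $\Delta$. If both do, we let $P_1$ jump first and count two jumps. A jump of $P_i$ is a \emph{corner of type $i$}. Let $2b$ and $2t$ be the angles of its lune at the source and at the vertex, and let $\alpha=\bar\theta_i$. For type 1,
\begin{equation}\label{jumps}
\theta_1^\pm=\alpha\pm b,\qquad[\theta_2]=[r]=0,\qquad[\eta]=b,\qquad[\gamma]=-t .
\end{equation}
A conical point on $\Gamma_x$ stays on the bisector for nearby $x$. It has only one shortest path to each source, because the derivative of its distance from that source determines $\theta_i$. So the limits of the states on the two adjacent edges satisfy \eqref{jumps}, with $b=0$ and $2t$ equal to the angular deficit. We count this as a corner of type 1 too, and include the two limits among the states.

At every corner put
\[
u=b+t,\qquad v=b-t,\qquad m=\bar\xi,\qquad n=\bar\zeta .
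\]
Then $[\psi]=u$ and $[\mu]=\sin\alpha\sin b$. For type 1 we have
\begin{equation}\label{pm}
\xi^\pm=m\pm\frac u2,\qquad\zeta^\pm=n\pm\frac v2,\qquad\psi^\pm=\alpha-n\pm\frac u2 .
\end{equation}
A dot denotes the derivative in $x$ along a moving vertex.

\begin{lemma}\label{speed}
At a corner of type 1,
\[
\dot\theta_1^\pm=\kappa\pm[\omega],\qquad\dot\theta_2=\kappa-2\bar\omega,\qquad\text{where}\quad\kappa=\frac{\sin\alpha\sin u}{r\sin t}.
\]
\end{lemma}

\begin{proof}
Lemma \ref{flat} gives $\dot\theta_1^\pm=\dot\theta_2+2\omega^\pm$. So it is enough to show that the mean of $\dot\theta_1^\pm$ is $\kappa$. For a conical vertex this is clear, as the vertex is at rest and $u=t$. Otherwise, let $V$ and $V^\perp$ be the components of its velocity along the bisector of the two arrival directions and to the left of it. In the two unfoldings,
\[
\dot r=-\cos\theta_1^\pm+V\cos t\mp V^\perp\sin t,\qquad r\dot\theta_1^\pm=\sin\theta_1^\pm+V^\perp\cos t\pm V\sin t .
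\]
The first pair of equations gives
\begin{equation}\label{normal}
V^\perp=\frac{\sin\alpha\sin b}{\sin t},
\end{equation}
and the mean of the second pair is then $r\kappa$.
\end{proof}

\subsection{Size of the Angles}

For a state on $\Gamma_x$, let $y$ be the total increase of $\varphi$ along edges up to that state. Let $T$ be the sum of $t$ over the preceding corners.

\begin{lemma}\label{small}
Every state satisfies $|\eta|,|\gamma|\le s\le y\le\min(\theta_1,\theta_2)$ and $\gamma=y-T$. In particular, $b,t\le2s\le 2a$ at every corner.
\end{lemma}

\begin{proof}
Hinge comparison for $P_1,P_2$ at $p$ gives $L\le2r\cos\gamma$. The paths $P_1$ and $P_2^*$ join $\sigma(x)$ to $p$ and $p^*$ and make the angle $\pi-2|\eta|$, so $L\le2r\cos\eta$. Hence $|\eta|,|\gamma|\le s$. Along edges, \eqref{edge} gives $\tan s\,ds=\tan\gamma\,dy\le\tan s\,dy$. Since $s$ is continuous and starts at $0$, we get $s\le y$. The rest follows from \eqref{edge} and \eqref{jumps}.
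\end{proof}

We also need a joint bound.

\begin{lemma}\label{joint}
Every state satisfies $\eta^2+\gamma^2\le a^2+O(a^3)$.
\end{lemma}

\begin{proof}
We may assume $p$ is nonconical. Take unit speed geodesics $q(z)$ and $p(w)$, for $|z|,|w|\le4a$, with $q(0)=\sigma(x)$ and $p(0)=p$. Choose them to miss the conical points, to point to the left of $P_1$, and to be perpendicular to $P_1$ up to an error of at most $a^3$. Put
\[
f_1=d(q(z),p(w)),\qquad f_2=d(q(z)^*,p(w)).
\]
Locally, $f_i^2$ is a minimum of polynomials $|e_0+ze_1-we_2|^2$, one for each shortest path, with $e_1,e_2$ unit vectors. So $f_i^2-2(z^2+w^2)$ is concave. At the origin, the unfoldings along $P_1$ and $P_2$ give supergradients of $f_1$ and $f_2$ equal to $(0,0)$ and $(\pm2\eta,\pm2\gamma)$, up to $O(a^3)$. Hence $f_i\le1+O(a^2)$. Since $f_1+f_2\ge L$, we have $f_i=1+O(a^2)$.

By concavity, all supergradients on the square $|z|,|w|\le3a$ are $O(a)$. Thus every shortest path involved is perpendicular, up to $O(a)$, to the geodesics at its two ends. By \eqref{basic} and hinge comparison, shortest paths from $p(w)$ to $q(z)$ and to $q(z)^*$ make an angle $\pi-O(a)$. So they leave the geodesic $p(\cdot)$ on opposite sides. It follows that all paths realizing $f_i(z,w)$ leave on the same side. This side does not depend on $(z,w)$, because a limit of shortest paths is a shortest path. The same holds at the other end.

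Therefore $e_1-e_2=O(a)$ in every unfolding for $f_1$. Since $*$ reverses orientation, $e_1+e_2=O(a)$ in every unfolding for $f_2$. So $f_1^2+f_2^2-(2+O(a))(z^2+w^2)$ is concave on the smaller square. Taking $|z|=|\eta|$ and $|w|=|\gamma|$ with suitable signs, we obtain
\[
2\cos^2a=\tfrac12L^2\le f_1^2+f_2^2\le2r^2-4(\eta^2+\gamma^2)+2(\eta^2+\gamma^2)+O(a^3).
\]
As $r\le1$, this proves the lemma.
\end{proof}

\section{An Area Formula}

\subsection{The Area is an Integral over the Bisectors}

The lune of a corner contains a tree of $C_x$ rooted at that corner. An interior point of an edge of this tree has two shortest paths to the source. They bound a smaller lune, which contains the part of the tree cut off by that point. Define $r,\alpha,b,t$ at the point from this smaller lune, as for a corner. By the Gauss--Bonnet formula for lunes, $b+t\le4a$ there. So $r$ increases toward the root, with $dr=\cos t\,d\ell$.

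\begin{definition}[Loss]
The loss of a corner is the integral over its tree
\[
X=\int 2\sin\alpha\sin b\,\Big(\frac{2t}{\sin2t}-1\Big)\,dr .
\]
The loss of a conical corner is zero.
\end{definition}

\begin{lemma}\label{area}
We have $2\pi A=\int_0^{2L}W(x)\,dx$, where for regular $x$
\[
W=8-2L-\int_{\rm edges}J\,d\varphi+\sum_{\rm corners}\big(X-4(1-r)[\mu]\big)
\]
and
\[
J=4(1-r)\sin\varphi\cos\eta-(2\gamma-\sin2\gamma)\frac{r\cos\varphi\cos\eta}{\cos^2\gamma}.
\]
The integral and the sum are taken along $\Gamma_x$.
\end{lemma}

\begin{proof}
Fix a nonconical interior point $p$ of $\Delta$. Let $\vartheta(x)\in\mathbb R$ be the angular coordinate of the direction in which a shortest path from $\sigma(x)$ arrives at $p$. These paths do not cross, so we may take $\vartheta$ nondecreasing, with $\vartheta(x+2L)=\vartheta(x)+2\pi$. Define
\[
\Theta(x)=\begin{cases}\vartheta(x)&\text{if $p$ is closer to $\sigma(x)$ than to $\sigma(x+L)$},\\ \vartheta(x+L)-\pi&\text{otherwise.}\end{cases}
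\]
The total change of $\Theta$ over a period is $2\pi$. For almost every $p$, the function $\Theta$ is smooth except at finitely many jumps, which occur when an edge of $C_x$ passes over $p$. We integrate the total change over $p\in\Delta$ and exchange the order of integration. Each jump is then weighted by the area swept by the edge. For a given $x$ there are three contributions.

\emph{The smooth part.} At distance $\rho$ along a ray that leaves a source at the angle $\theta$, we have $\Theta'=\sin\theta/\rho$, and the area element is $\rho\,d\rho\,d\theta$. So each ray contributes $\sin\theta\,d\theta$ times its length up to $C_x$. The rays that end on edges of $\Gamma_x$ give $2r\,d\mu$. A ray that ends in the tree of a corner is shorter than the value of $r$ at the corner by the increase of $r$ from its end to the root. So these rays give $2r[\mu]-\int2\sin\alpha\sin b\,dr$, where the integral is over the tree.

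\emph{Jumps on the trees.} Here $\Theta$ jumps by $2t$. The normal speed of the edge is \eqref{normal}, by the same computation as before. So a tree gives
\[
\int2t\,\frac{\sin\alpha\sin b}{\sin t}\,\frac{dr}{\cos t}.
\]
The first two contributions add up to $2\int r\,d\mu+\sum X$, where $d\mu$ includes the jumps of $\mu$.

\emph{Jumps on the bisector.} By the first variation formula, $\Gamma_x$ moves toward the side of $\sigma(x+L)$ with signed speed $(\cos\theta_1+\cos\theta_2)/(2\cos\gamma)=-\mu/\cos\gamma$. On $\Gamma_x$ we have $\vartheta(x+L)-\vartheta(x)=\pi-2\gamma$. So $\Theta$ jumps by $2\gamma$ when the bisector passes in this direction, and by $-2\gamma$ when it passes in the other. By \eqref{edge}, the contribution is $-\int2\gamma\,\mu r\cos^{-2}\gamma\,d\varphi$. If $2\gamma$ is replaced by $\sin2\gamma$, this becomes
\[
-2\int\mu\,dr=-2L+2\int r\,d\mu .
\]
The difference accounts for the second term of $J$.

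Finally, $\mu$ runs from $-1$ to $1$, so $4\int r\,d\mu=8-4\int(1-r)\,d\mu$.
\end{proof}

\subsection{The Loss is Bounded by the Angles of the Corner}

Put
\[
\Lambda(b,t)=\frac1{\sin(b+t)}\Big(\frac{t\sin^2b}{\sin t}+b\sin t\Big)-\sin b .
\]
The expression in parentheses vanishes when $b+t=0$, so $\Lambda$ is analytic at the origin. It is odd and divisible by $b^2t$, and
\begin{equation}\label{Lambda}
\Lambda(b,t)=b^2t\big(\tfrac23+O(b^2+t^2)\big),\qquad\Lambda(t,t)=\frac t{\cos t}-\sin t=\tfrac23t^3+\tfrac15t^5+O(t^7).
\end{equation}

\begin{lemma}\label{loss}
At every corner, $X\le r\sin\alpha\,\Lambda(b,t)$.
\end{lemma}

\begin{proof}
Consider $Y=r\sin\alpha\,\Lambda(b,t)\ge0$ as a function on the tree. An edge unfolds to the perpendicular bisector of two images of the source, so $\alpha$, $b+t$ and $r\sin t$ are constant on it. With $q=\sin b/\sin t$ we have $\Lambda/\sin t=(tq^2+b)/\sin(b+t)-q$. Along the edge, therefore,
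\[
\frac{d}{db}\,\frac{\Lambda}{\sin t}=\frac{2\sin b}{\sin^2t}\Big(\frac t{\sin t}-\cos t\Big),\qquad\frac{dr}{db}=r\cot t .
\]
Hence $dY/dr$ is the integrand of $X$.

Now write $Y=r\cdot2\sin\alpha\sin b\cdot\Lambda/(2\sin b)$. The middle factor is $\int\sin\theta\,d\theta$ over the directions in the lune. The last factor is $bt$ times an analytic function that is positive at the origin, so it increases with $b$ and $t$ when these are small. At a vertex, including the root, the incoming lunes have disjoint interiors and lie in the outgoing lune, and their angles are no larger than its angles. So the incoming values of $Y$ add up to at most the outgoing value. Summing over the edges proves the lemma.
\end{proof}

\section{A One-Form on the Space of States}

If the integral and the sum in $W$ were absent, Lemma \ref{area} would give $\pi A=8-2(2-L)^2$. We will control these terms after adding to $W$ the derivative of a periodic function. Define
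\begin{align*}
B(\xi,\zeta)&=g\xi+\tfrac16\xi^3-\tfrac38g\xi(4g+\xi^2+\zeta^2)-\tfrac1{480}\xi(\xi^4+10\xi^2\zeta^2+65\zeta^4),\\
Z&=\tfrac14(\xi^4+\zeta^4)+g\big(6\eta^2+\tfrac{10}3\gamma^2+\tfrac43g\big).
\end{align*}
Put $B_1=B(\xi,\zeta)$, $B_2=B(\zeta,\xi)$ and
\[
\beta=B_1\,d\theta_1+B_2\,d\theta_2+\big(\tfrac43g\gamma^3\sin\psi-Z\cos\psi\big)\,dx .
\]
We write $\dot\beta$ for the value of $\beta$ on the velocity of a state at a moving vertex.

\subsection{Behavior along an Edge}

In the coordinates $(x,\varphi)$ of Lemma \ref{flat}, we have $\beta=\Phi\,d\varphi+\Psi\,dx$, with
\[
\Phi=B_1+B_2,\qquad\Psi=\omega(B_1-B_2)+\tfrac43g\gamma^3\sin\psi-Z\cos\psi .
\]

\begin{lemma}\label{dbeta}
$\Phi_x-\Psi_\varphi=J+O(a^5)$.
\end{lemma}

\begin{proof}
Put $\nabla_\eta=\partial_\eta-\tan\eta\,\partial_g$ and $\nabla_\gamma=\partial_\gamma-\tan\gamma\,\partial_g$. By Lemma \ref{flat}, $\partial_x=\omega\nabla_\eta$ and $\partial_\varphi=\nabla_\gamma$ on functions of $(\eta,\gamma,g)$, and $\omega$ does not depend on $\varphi$. So
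\[
\Phi_x-\Psi_\varphi=\omega\big\{(\nabla_\eta-\nabla_\gamma)B_1+(\nabla_\eta+\nabla_\gamma)B_2\big\}-\tfrac43\sin\psi\,\nabla_\gamma(g\gamma^3)+\cos\psi\,\nabla_\gamma Z .
\]
Up to $O(a^6)$, the first two terms of $B$, the third term and the fourth term contribute to the braces, respectively,
\[
4g-\tfrac23(\eta^4+\gamma^4),\qquad-6g^2+\tfrac32(\eta^2+\gamma^2)^2,\qquad-\tfrac56(\eta^4+\gamma^4)-3\eta^2\gamma^2 .
\]
The total is $4g-6g^2=4r(1-r)+O(a^6)$. Also $\nabla_\gamma(g\gamma^3)=3g\gamma^2-\gamma^4+O(a^6)$ and $\nabla_\gamma Z=4g\gamma-\frac43\gamma^3+O(a^5)$. Hence
\[
\Phi_x-\Psi_\varphi=\sin\psi\,\big(4(1-r)\cos\eta\cos\gamma+\tfrac43\gamma^4\big)+\cos\psi\,\big(4g\gamma-\tfrac43\gamma^3\big)+O(a^5).
\]
Substituting $\varphi=\psi+\gamma$ in $J$ gives the same expansion.
\end{proof}

\subsection{Behavior at a Corner}

At a corner, put
\[
E=[\dot\beta]+4(1-r)[\mu]-r\sin\alpha\,\Lambda(b,t).
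\]
Two symmetries preserve $E$. The first replaces $\sigma(\cdot)$ by $\sigma(L-\cdot)$ and $x$ by $-x$. It exchanges $\theta_1$ with $\theta_2$ and the two types of corners, and fixes $\gamma$, $y$ and $\alpha$. It changes the signs of both $\beta$ and $dx$. The second replaces $x$ by $x+L$. It sends $(\theta_1,\theta_2,\gamma,\alpha)$ to $(\pi-\theta_2,\pi-\theta_1,-\gamma,\pi-\alpha)$, changes the sign of $\beta$, and reverses $\Gamma_x$. So it is enough to treat corners of type 1 with $\alpha\le\pi/2$.

Define
\begin{align*}
Q&=\tfrac12u^2m^2+\tfrac12v^2n^2+\tfrac1{12}u^2v^2+2gu^2,\\
H&=-\tfrac23m^3u-\tfrac16nv^3-8g\bar\eta b+\tfrac83g\bar\gamma t .
\end{align*}

\begin{lemma}\label{expand}
At a corner of type 1,
\[
E\ge0.99\sin\alpha\,\frac Qt+H\cos\alpha-\frac{a^4}{12}\,u\sin\alpha-O(a^5u).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{speed},
\[
[\dot\beta]=\kappa[B_1]+2\bar B_1[\omega]+(\kappa-2\bar\omega)[B_2]+\big[\tfrac43g\gamma^3\sin\psi-Z\cos\psi\big].
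\]
Using \eqref{pm}, we can write $E=F_1\sin\alpha+F_2\cos\alpha$, where $F_1$ and $F_2$ depend only on $(m,n,u,v,g)$. Give $g$ degree two and the other variables degree one. The functions $tF_1$ and $F_2$ are analytic at the origin and contain only terms of even degree. Every term of $F_2$ has a factor $u$ or $v$, and every term of $tF_1$ has two such factors. Note that $|v|\le u$ and $t\le u$.

Up to terms of degree five,
\[
[B_1]=u\big(g+\tfrac12m^2+\tfrac1{24}u^2\big),\quad[B_2]=v\big(g+\tfrac12n^2+\tfrac1{24}v^2\big),\quad\bar B_1=m\big(g+\tfrac16m^2+\tfrac18u^2\big).
\]
Moreover,
\[
[Z]=um^3+\tfrac14mu^3+vn^3+\tfrac14nv^3+g\big(12\bar\eta b-\tfrac{20}3\bar\gamma t\big).
\]
The lowest part of $F_2$ is that of $2u\bar B_1+2n[B_2]-[Z]$. Since $mu+nv=2\bar\eta b-2\bar\gamma t$, this part is $H$. Thus $F_2=H+O(a^5u)$. The lowest part of $tF_1$ is that of $u[B_1]+v[B_2]+4gbt-\frac23b^2t^2$. Since $4bt=u^2-v^2$, this part is $Q$.

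The polynomial $Q$ vanishes when $g=m=v=0$, so we need the next term there. On that set $r=1$, $b=t$ and $\bar B_1=[B_2]=0$. By \eqref{Lambda},
\begin{align*}
F_1&=4B(t,n)\cos t+\tfrac12(n^4+t^4)\cos n\sin t-\Lambda(t,t)\\
&=-\tfrac13t^5-\tfrac1{120}t(t^4+10t^2n^2+65n^4)+\tfrac12t(n^4+t^4)-\tfrac15t^5+\cdots\\
&=-\tfrac1{24}t(n^2+t^2)^2+\cdots,
\end{align*}
where the omitted terms have degree at least seven. So in general
\[
tF_1=Q-\tfrac1{48}ut\big(n^2+\tfrac14u^2\big)^2+R .
\]
Here every term of $R$ has degree at least six and has two factors from $\{u,v\}$, and the terms of degree six are divisible by $g$, $m$ or $v$.

If $t<u/4$, then $v>u/2$, so $Q\ge u^2(m^2+n^2+u^2+g)/48$ and $R=O(a^2Q)$. If $t\ge u/4$, then
\[
R=O\big(a^2gu^2+a^3u\,(|m|u+|vn|+|v|u)+a^6u^2\big)=O\big(a^2Q+a^3u\sqrt Q+a^6u^2\big)=O(aQ+a^5ut).
\]
Finally, $n^2+u^2/4$ is at most the mean of the two values of $\xi^2+\zeta^2=2(\eta^2+\gamma^2)$. By Lemma \ref{joint}, it is at most $2a^2+O(a^3)$. Hence $F_1\ge(1-O(a))Q/t-a^4u/12-O(a^5u)$.
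\end{proof}

When $\alpha$ is comparable to $a$, the first two terms in Lemma \ref{expand} have the same order. We compare them directly.

\begin{lemma}\label{poly}
At a corner of type 1,
\[
0.99\,\alpha\,\frac Qt+H\ge gt\big(1.98\,y+\tfrac83\bar\gamma\big).
\]
\end{lemma}

\begin{proof}
Since $\theta_2=\alpha-2\bar\eta$, Lemma \ref{small} gives
\begin{equation}\label{adm}
\alpha\ge y,\qquad\alpha\ge s+2\max(\bar\eta,0),\qquad|\bar\eta|\le s,\qquad|\bar\gamma|+\tfrac12t\le s .
\end{equation}
In particular $\alpha\ge3\bar\eta$, so $1.98\,\alpha u^2/t\ge1.98\,\alpha(t+2b)\ge1.98\,yt+8\bar\eta b$. This takes care of the terms containing $g$. It remains to show that
\begin{equation}\label{free}
0.99\,\frac\alpha t\big(\tfrac12u^2m^2+\tfrac12v^2n^2+\tfrac1{12}u^2v^2\big)\ge\tfrac23m^3u+\tfrac16|nv^3| .
\end{equation}
We use the inequality $kv^2n^2+\frac1{12}u^2v^2\ge\sqrt{k/3}\,|nv^3|$, valid for $k>0$.

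\textit{Case 1. $m\le2\alpha/3$.} The first term on the left of \eqref{free} is at least $0.495\,\alpha m^2u\ge\frac23m^3u$. Since $t\le2\alpha$, the other two add up to at least $0.99\,|nv^3|/(2\sqrt6)\ge\frac16|nv^3|$.

\textit{Case 2. $m>2\alpha/3$.} As $m=\bar\eta-\bar\gamma$, \eqref{adm} gives $-\bar\gamma>2s/3$, and then $t\le2\alpha/3$. Taking $k=\frac14$, we see that the third term on the left and half of the second add up to at least $\frac16|nv^3|$. So it suffices to prove
\[
\alpha\big(u^2+\tfrac12\nu^2v^2\big)\ge1.35\,mut,\qquad\text{where }\nu=n/m .
\]
We have $u^2\ge ut$ and $u^2+\frac12v^2-1.4\,ut=0.1\,t^2-0.4\,tb+1.5\,b^2\ge0$. Hence
\[
u^2+\tfrac12\nu^2v^2\ge\big(1+0.4\min(\nu^2,1)\big)ut .
\]
By \eqref{adm}, $\alpha\ge m$ and $\alpha\ge2\bar\eta-\bar\gamma=\frac12(3+\nu)m$. The first bound suffices if $|\nu|\ge1$. The second suffices if $|\nu|\le1$, because the minimum of $\frac12(3+\nu)(1+0.4\nu^2)$ on $[-1,1]$, attained at $\nu=-1+1/\sqrt6$, exceeds $1.37$.
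\end{proof}

\subsection{The Sum over All Corners}

The right side of Lemma \ref{poly} can be negative near the start of $\Gamma_x$. The next lemma limits the total effect.

\begin{lemma}\label{start}
For regular $x$,
\[
\sum_{\alpha\le\pi/2}gt\big(1.98\,y+\tfrac83\bar\gamma\big)\cos\alpha\ge-\frac{a^4}{20}-O(a^5),
\]
where the sum is over corners of both types.
\end{lemma}

\begin{proof}
The terms with $y>2a$ are nonnegative, and we discard them. The corners with $y\le2a$ form an initial sequence along $\Gamma_x$, and $\sum t\le3a$ over them, because $T=y-\gamma$. So, at the cost of $O(a^5)$, we may replace $g$ by $g_0=\frac12(a^2-s^2)$ and the weight $\max(\cos\alpha,0)$ by $k=\max(\cos\varphi^-,0)$.

Put $y_0=\min(y,a)$ and $h=\frac12(a^2-y_0^2)$. Then $0\le h\le g_0$, and $kh$ is nonincreasing along $\Gamma_x$. The function $r\cos\gamma$ starts at $L/2$, is constant on edges, and is never less than $L/2$. So the partial sums of the jumps $[\log\cos\gamma]=\bar\gamma t+O(a^3t)$ are nonnegative. Summation by parts gives $\sum kh\bar\gamma t\ge-O(a^6)$. It is therefore enough to show that
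\[
\sum kte\ge-\frac{a^4}{20},\qquad\text{where }e=1.98\,yg_0+\tfrac83\bar\gamma(g_0-h).
\]

Suppose $e<0$ at a corner, and put $z=-\bar\gamma$. Since $0<z\le s\le y_0$, we must have $z>0.74\,y$ and $h<0.26\,g_0$. The first inequality gives $y<1.36\,a$. The second gives $a^2-y^2<0.26(a^2-0.74^2y^2)$, and so $y>0.92\,a$. Using $t/2\le s-z$, we get
\[
T^-=y+z-\tfrac12t\ge2z>1.36\,a,\qquad T^+\le y+s<2.36\,a .
\]
Hence $\sum t\le a$ over the corners with $e<0$. At each of them $g_0-h\le\frac12(y_0^2-z^2)\le a(y_0-z)$, so
\[
-e\le\tfrac83(z-0.74\,y_0)(y_0-z)\,a\le\tfrac83(0.13)^2a^3<\frac{a^3}{20}. \qedhere
\]
\end{proof}

\begin{lemma}\label{sum}
For regular $x$, the sum of $E$ over all corners is at least $-\frac4{15}a^4-O(a^5)$.
\end{lemma}

\begin{proof}
The angle $\psi$ runs from $0$ to $\pi$, is constant on edges, and jumps by $u$ at corners, where $\alpha=\psi+O(a)$. Thus $\sum u=\pi$ and $\sum u\sin\alpha=2+O(a)$. For $\alpha\le\pi/2$ we have $\sin\alpha\ge\alpha\cos\alpha$, so we can combine Lemmas \ref{expand}, \ref{poly} and \ref{start}. The corners with $\alpha>\pi/2$ are treated by the second symmetry. The total is at least $-\frac2{12}a^4-\frac2{20}a^4-O(a^5)$.
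\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{rigid}}

\subsection{The Inequality for Polyhedral Planes}

Define the periodic function
\[
G(x)=\int_{\text{edges of }\Gamma_x}\Phi\,d\theta_1 .
\]

\begin{lemma}\label{G}
$G$ is continuous, and for regular $x$,
\[
G'(x)=\int_{\rm edges}J\,d\varphi-\sum_{\rm corners}[\dot\beta]+\tfrac23a^4+O(a^5).
\]
\end{lemma}

\begin{proof}
Fix $x_0$. For all but finitely many $\theta_1$, the ray from $\sigma(x_0)$ at the angle $\theta_1$ first meets $C_{x_0}$ transversally, at an interior point of an edge. By the local description of $d$ through unfoldings, the same is true for $x$ near $x_0$. Whether that edge belongs to $\Gamma_x$ does not change, and if it does belong, the state varies continuously. So $G$ is continuous at $x_0$ by dominated convergence.

For regular $x$, the derivative of $\int\Phi\,d\varphi$ over one edge is $\int(\Phi_x-\Psi_\varphi)\,d\varphi$ plus the difference of the values of $\dot\beta$ at its two ends. We add these and apply Lemma \ref{dbeta}, noting that $\int d\varphi\le\pi$. At the two ends of $\Gamma_x$, the angles $\theta_i$ are constant and $\eta=\gamma=0$, so $\dot\beta=-\frac43g^2\cos\psi$ with $g=-\log\cos a$. These two points contribute $\frac83g^2=\frac23a^4+O(a^6)$.
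\end{proof}

Lemmas \ref{area}, \ref{loss}, \ref{sum} and \ref{G} show that for regular $x$,
\[
W+G'\le8-2L+\tfrac23a^4-\sum E+O(a^5)\le8-2L+\tfrac{14}{15}a^4+O(a^5).
\]
Only finitely many $x$ are not regular, and $G$ is continuous. So $G'$ drops out when we integrate over a period. Since $(2-L)^2=a^4+O(a^6)$, we obtain
\[
\pi A\le8-2(2-L)^2+\tfrac{28}{15}a^4+O(a^5)\le8-\tfrac1{10}(2-L)^2
\]
for small $a$. After rescaling, there is $c\in(0,1)$ such that the inequality of Theorem \ref{main} holds for all polyhedral planes with $L\ge(2-2c)D$.

\subsection{The General Case and the Equality}

\begin{lemma}\label{cont}
Let closed Alexandrov surfaces $M_j$ of curvature $\ge0$ converge to an admissible plane $M$ in the Gromov--Hausdorff sense. Then $M_j$ is admissible for large $j$, and its area, diameter and systole converge to those of $M$.
\end{lemma}

\begin{proof}
The diameters clearly converge, and the areas converge by \cite{BGP}. Perelman's stability theorem \cite{K} provides homeomorphisms $M_j\to M$ that change distances by $o(1)$; we use them to identify the spaces. Take a systolic loop of either metric and divide it into $N$ equal arcs. Replace each arc by a shortest path of the other metric. If $N$ is a large fixed number and $j$ is large, the new loop is uniformly close to the old one, and hence homotopic to it. Its length exceeds the old length by at most $o(1)$.
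\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Among closed Alexandrov surfaces of curvature $\ge0$, the polyhedral ones are dense, and so are the smooth ones \cite{IRV}. If $M$ has $L\ge(2-c)D$, then by Lemma \ref{cont} its polyhedral approximations eventually have $L\ge(2-2c)D$. The inequality passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Theorem \ref{main} forces $L=2D$, so $\pi A=2L^2$. We now follow Pu's argument \cite{P}. By Reshetnyak's theorem (see \cite{R}, or Theorem 7.1 of \cite{T}) and uniformization, the metric is $e^{2f}$ times a metric of curvature one, where $f$ is locally a difference of subharmonic functions. The integral of $e^f$ over each projective line is at least $L$. Averaging over the lines, and integrating with respect to the round area, gives
\[
L\le\frac12\int e^f\le\frac12\Big(2\pi\int e^{2f}\Big)^{1/2}=\Big(\frac{\pi A}2\Big)^{1/2}=L .
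\]
Equality holds in the Cauchy--Schwarz inequality, so $f$ is constant.
\end{proof}

\section{Proof of Theorem \ref{local} and Theorem \ref{global}}

\subsection{The Round Plane is a Strict Local Maximum}

A round plane has $L=2D$. By Lemma \ref{cont}, all admissible planes in some neighborhood of it have $L\ge(2-c)D$. Theorem \ref{local} now follows from Theorems \ref{main} and \ref{rigid}.

\begin{remark}
Let $\Sigma\subset\mathbb R^3$ be a convex surface, symmetric about the origin, that encloses the unit ball and lies in the concentric ball of radius $1+c/2$. Nearest point projections do not increase lengths, so $\Sigma/\pm$ has $L\ge\pi$ and $D\le(1+c/2)\pi/2$. By Theorem \ref{main}, there are $p,q\in\Sigma$ such that $q$ is at intrinsic distance at least $\frac14\sqrt{\pi\operatorname{area}(\Sigma)}$ from both $p$ and $-p$. The sphere shows that this is sharp.
\end{remark}

\subsection{The Global Constant is Less than $5\pi/6$}

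We add one observation to the averaging argument of \cite{S2,St}. By density and Theorem \ref{main}, we may assume that $M$ is smooth, with curvature $K\ge0$, and that $D=1$, $A\ge2$ and $L<2-c$. Let $U(p,\rho)$ be the open ball of radius $\rho$ about $p$ in $M$, and $\ell_p(\rho)$ the length of its boundary. The Fiala--Hartman inequality (see Section 4.4 of \cite{SST}) states that
\[
\ell_p(\rho)\le\int_0^\rho\Big(2\pi\chi(U(p,\tau))-\int_{U(p,\tau)}K\Big)\,d\tau
\]
for almost every $\rho$ less than the greatest distance from $p$. Beyond that distance, $\ell_p=0$. Let $k_p(\rho)$ be the right side with the Euler characteristic replaced by its upper bound $1$. Since $\int_MK=2\pi$, the function $k_p$ is nondecreasing and concave. We have $\ell_p\le k_p$ almost everywhere on $[0,1]$, so $k_p(\rho)\ge\rho\,k_p(1)\ge\rho A$. Also
\[
\int_0^1k_p=\pi-\frac12\int_M\big(1-d_M(p,q)\big)^2K(q)\,dq .
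\]
By the Bishop--Gromov inequality, a ball of radius $\rho\le1$ has area at least $\rho^2A$. So the mean of $(1-d_M(p,q))^2$ over $p$ is at least $1/6$, and the mean of $\int_0^1k_p$ is at most $5\pi/6$.

Now fix a point of a systolic loop, and let $p$ be within $c/4$ of it. Such points make up at least the fraction $c^2/16$ of the area. For $\tau>1-c/4$, the ball $U(p,\tau)$ contains a noncontractible loop, so its Euler characteristic is at most $0$ unless it is all of $M$. Hence $\ell_p\le k_p-\pi c/4$ almost everywhere on $[1-c/8,1]$; where $\ell_p=0$, this follows from $k_p(\rho)\ge\rho A$. Averaging the identity $A=\int_0^1\ell_p$ over $p\in M$, we conclude that
\[
A\le\frac{5\pi}6-\frac{\pi c^4}{512}.
\]
This proves Theorem \ref{global}.

\begin{thebibliography}{99}

\bibitem{ABHS} A.~Abbondandolo, B.~Bramham, U.~Hryniewicz and P.~Salom\~ao, \emph{A systolic inequality for geodesic flows on the two-sphere}, Math. Ann. 367 (2017), 701--753.

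\bibitem{A} A.~D.~Alexandrov, \emph{Die innere Geometrie der konvexen Fl\"achen}, Akademie-Verlag, Berlin, 1955.

\bibitem{BGP} Yu.~Burago, M.~Gromov and G.~Perelman, \emph{A.~D.~Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992), no.~2, 1--58.

\bibitem{IRV} J.~Itoh, J.~Rouyer and C.~V\^{\i}lcu, \emph{Moderate smoothness of most Alexandrov surfaces}, Internat. J. Math. 26 (2015); arXiv:1308.3862.

\bibitem{I} S.~Ivanov, \emph{Filling minimality of Finslerian 2-discs}, Proc. Steklov Inst. Math. 273 (2011), 176--190.

\bibitem{K} V.~Kapovitch, \emph{Perelman's stability theorem}, Surveys in Differential Geometry XI, International Press, 2007, 103--136.

\bibitem{La} P.~Lax, \emph{Shock waves and entropy}, Contributions to Nonlinear Functional Analysis, Academic Press, 1971, 603--634.

\bibitem{P} P.~M.~Pu, \emph{Some inequalities in certain nonorientable Riemannian manifolds}, Pacific J. Math. 2 (1952), 55--71.

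\bibitem{R} Yu.~G.~Reshetnyak, \emph{Two-dimensional manifolds of bounded curvature}, Geometry IV, Encyclopaedia Math. Sci. 70, Springer, 1993, 3--163.

\bibitem{SST} K.~Shiohama, T.~Shioya and M.~Tanaka, \emph{The Geometry of Total Curvature on Complete Open Surfaces}, Cambridge University Press, 2003.

\bibitem{S1} T.~Shioya, \emph{Diameter and area estimates for $S^2$ and $P^2$ with nonnegatively curved metrics}, Adv. Stud. Pure Math. 22 (1993), 309--319.

\bibitem{S2} T.~Shioya, \emph{Estimate of isodiametric constant for closed surfaces}, Geom. Dedicata 174 (2015); arXiv:1407.8275.

\bibitem{St} M.~Stehl\'{\i}k, \emph{An improved isodiametric inequality for convex surfaces}, arXiv:2611.08829.

\bibitem{T} M.~Troyanov, \emph{Les surfaces \`a courbure int\'egrale born\'ee au sens d'Alexandrov}, arXiv:0906.3407.

\bibitem{W} Z.~Wang, \emph{Farthest point map on a centrally symmetric convex polyhedron}, arXiv:1802.06934.

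\bibitem{We} A.~Weinstein, \emph{On the volume of manifolds all of whose geodesics are closed}, J. Differential Geom. 9 (1974), 513--517.

\end{thebibliography}

\end{document}
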